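\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the sharp bound for exponential Freiman dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim, Mudgal, Pohoata and Shao found the best constant $C_d$ such that
\[ |A+A|\geq C_d(|A|-2^d)+3^d \]
for every finite set $A$ containing the vertices of a non-degenerate $d$-dimensional parallelepiped.

We give a short proof of their theorem that needs no computer check and has no exceptional dimensions. Even dimensions are handled by one double count, and odd dimensions are reduced to even ones by an exchange inequality.
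\end{abstract}

\maketitle

\section{Introduction}

A finite set whose sumset $A+A=\{a+a':a,a'\in A\}$ is small cannot be high-dimensional. The classical form of this principle is Freiman's lemma \cite{Freiman}: if $A\subset\R^M$ contains $d+1$ affinely independent points, then
\[ |A+A|\geq (d+1)|A|-\binom{d+1}{2}. \]
The factor here is linear in $d$, whereas the Brunn--Minkowski inequality gives the factor $2^d$ for volumes in $\R^d$.

Green and Tao \cite[\S4]{GT} obtained exponential growth by replacing the simplex with a cube. The \emph{exponential Freiman dimension} of $A$ is the largest $d$ such that
\[ v_0+\{0,1\}\cdot v_1+\dots+\{0,1\}\cdot v_d\subseteq A \]
for some $v_0$ and some linearly independent $v_1,\dots,v_d$. They showed that a set of dimension $d$ in this sense satisfies $|A+A|\geq 2^{d/2}|A|$. The sharp constant was then determined by Lim, Mudgal, Pohoata and Shao.

\begin{theorem}[{\cite[Theorem 1.1]{LMPS}}]\label{thm:main}
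Let $d\geq1$, and let $A\subset\R^M$ be a finite set of exponential Freiman dimension $d$. Then
\[ |A+A|\geq C_d(|A|-2^d)+3^d,
\qquad\text{where}\qquad
C_d=\begin{cases}
2(3/2)^{d-1}, & d\leq5,\\
2^{d/2+1}-1, & d\geq6 \text{ even},\\
3\cdot2^{(d-1)/2}-\frac32, & d\geq7 \text{ odd}.
\end{cases} \]
\end{theorem}

The examples of \cite{LMPS} show that $C_d$ cannot be increased, even at the cost of an additive error $O_d(1)$. They all have the form
\[ A=\{0,1\}^d\cup\bigl(\{0\}^a\times\{0,1\}^j\times\{0,\dots,N\}^n\bigr),\qquad a+j+n=d,\quad n\geq1. \]
Apart from a bounded number of points, $A+A$ consists of $3^j$ copies of $\{0,\dots,2N\}^n$ and $3^j(2^a-1)$ copies of $\{0,\dots,N+1\}^n$. Hence $|A+A|/|A|\to(3/2)^j(2^a+2^n-1)$ as $N\to\infty$. The three values of $C_d$ come from $(a,j,n)=(0,d-1,1)$, $(m,0,m)$ and $(m,1,m)$, where $m=\lfloor d/2\rfloor$.

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. The only result we quote is the Brunn--Minkowski inequality.

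\medskip

{\bf Proof ideas}. As in \cite{LMPS}, we compress $A$, cut it into blocks, and reduce the theorem to an inequality on the discrete cube. Write $u\preceq v$ if $u_i\leq v_i$ for all $i$, and call $f$ \emph{decreasing} if $f(u)\geq f(v)$ whenever $u\preceq v$.

\begin{theorem}\label{thm:cube}
Let $0\leq k<d$, and put $n=d-k$ and $R=2^n-1$. Suppose that $f\colon\{0,1\}^k\to[0,\infty)$ is decreasing and that $g\colon\{0,1,2\}^k\to[0,\infty)$ satisfies
\begin{equation}\label{eq:hyp}
g(u+v)\geq\max\{f(u),f(v)\}+R\min\{f(u),f(v)\}
\end{equation}
for all $u,v\in\{0,1\}^k$. Then $\sum_w g(w)\geq C_d\sum_u f(u)$.
\end{theorem}

This is \cite[Theorem 1.2]{LMPS}, stated with the linearised hypothesis that is used in that paper. Applying \eqref{eq:hyp} only to pairs $u\preceq v$ bounds $\sum g$ from below by a weighted sum of the values of $f$. When $n\geq 2$, the weights can be too small on one layer of the cube if $d$ is even, and on two layers if $d$ is odd. Most of \cite{LMPS} is spent making up this deficit. The argument there moves weight between layers, runs a computer search to locate the parameters for which this fails, and treats the remaining cases with three further inequalities and several individual calculations.

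We replace all of this by two steps. For even $d$, a vertex of the deficient layer lacks exactly one unit of weight for each vertex below it, so it takes one unit from each. For odd $d$, we view the cube as two copies of a smaller cube and apply the even case to the sum of the two halves of $f$. One deficient term remains, and it involves only the difference of the two halves. An exchange inequality (Lemma~\ref{lem:exchange}) pays for it.

The reduction in \S2 and the two estimates at the start of \S3 are due to \cite{LMPS}, and are reproved here. So is the idea of using incomparable pairs and a unit vector at which $f$ is largest \cite[\S5]{LMPS}. What is new is the count in \S4, the general exchange inequality, and the passage from even to odd dimensions.

\medskip

{\bf Organization of the paper}. In \S2 we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:cube}. In \S3 we settle the case $n=1$ and compute the weights. The even and odd cases occupy \S4 and \S5, and \S6 contains two remarks.

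\section{Compressions and the Brunn--Minkowski inequality}

A generic linear map $\R^M\to\R^d$ is injective on $A$ and keeps $v_1,\dots,v_d$ independent, and no linear map increases $|A+A|$. After applying such a map and an affine change of coordinates, we may assume that $\{0,1\}^d\subseteq A\subset\R^d$.

\subsection*{Passing to a down-set}

A set $A\subset\N_0^d$ is a \emph{down-set} if $0\preceq a'\preceq a\in A$ implies $a'\in A$ for integer vectors $a'$. We use the standard compressions; see \cite{BL,GT}. To compress in direction $i$, replace $A\cap\ell$, for every line $\ell$ parallel to the $i$-th axis, by the points of $\ell$ with $i$-th coordinate $0,1,\dots,|A\cap\ell|-1$. This preserves $|A|$ and the inclusion $\{0,1\}^d\subseteq A$.

It also does not increase $|A+A|$. Indeed, if two such lines $\ell,\ell'$ contain $p,q\geq1$ points of $A$, then $A+A$ has at least $p+q-1$ points on $\ell+\ell'$. The compressed fibres add up to the initial segment of length $p+q-1$ on that line, and initial segments are nested.

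After one compression in each direction we have $A\subset\N_0^d$. From then on, any compression that changes $A$ lowers the sum of all coordinates of its points. We may therefore assume that $A$ is a down-set. Then $B=A+A$ is a down-set too.

\subsection*{Blocks}

For $S\subseteq[d]=\{1,\dots,d\}$, let
\[ A_S=\{a\in A: a_i\leq1\iff i\in S\},\qquad B_S=\{b\in B: b_i\leq2\iff i\in S\}. \]
These sets partition $A$ and $B$, and $|A_{[d]}|=2^d$, $|B_{[d]}|=3^d$. Theorem~\ref{thm:main} thus follows by summation once we show that $|B_S|\geq C_d|A_S|$ for every $S\neq[d]$.

By symmetry, take $S=[k]$ with $k<d$, and put $n=d-k$. Let $f(u)$ count the points of $A_S$ whose first $k$ coordinates are $u\in\{0,1\}^k$, and let $g(w)$ count the points of $B_S$ whose first $k$ coordinates are $w\in\{0,1,2\}^k$. Then $\sum f=|A_S|$ and $\sum g=|B_S|$, and $f$ is decreasing because $A$ is a down-set. To apply Theorem~\ref{thm:cube}, we need only check \eqref{eq:hyp}.

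\subsection*{Volumes}

The Brunn--Minkowski inequality (see \cite{Gardner}) states that
\[ \vol(X+X')^{1/n}\geq\vol(X)^{1/n}+\vol(X')^{1/n} \]
for all non-empty compact $X,X'\subset\R^n$. For $z\in\N_0^n$ write $[0,z]=\prod_i[0,z_i]$, let $\one=(1,\dots,1)$, and define
\[ X_u=\bigcup_{z\in\N_0^n:\ (u,z+\one)\in A}[0,z],\qquad
Y_w=\bigcup_{z\in\N_0^n:\ (w,z+2\cdot\one)\in B}[0,z]. \]
These sets are compact, and they contain $0$ because $\{0,1\}^d\subseteq A$. Since $A$ is a down-set, $X_u$ agrees up to measure zero with the union of the unit cubes $z-[0,1]^n$ for which $z\succeq\one$ and $(u,z+\one)\in A$. So $\vol(X_u)=f(u)$, and likewise $\vol(Y_w)=g(w)$. Moreover $X_u+X_v\subseteq Y_{u+v}$, as $[0,z]+[0,z']=[0,z+z']$. Therefore
\[ g(u+v)\geq\bigl(f(u)^{1/n}+f(v)^{1/n}\bigr)^n. \]
The binomial theorem gives $(x+y)^n\geq x^n+(2^n-1)y^n$ for $x\geq y\geq0$, and \eqref{eq:hyp} follows. It remains to prove Theorem~\ref{thm:cube}.

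\section{Preliminary steps: Averaging and weights}

Write $|u|=u_1+\dots+u_k$ and $m=\lfloor d/2\rfloor$. Define
\[ \Gamma_{2m}=2^{m+1}-1,\qquad \Gamma_{2m+1}=\tfrac32\Gamma_{2m}. \]
We have $C_d\leq2(3/2)^{d-1}$ for all $d$, and $C_d\leq\Gamma_d$ for $d\geq2$. To see this, note that $\Gamma_2,\dots,\Gamma_6$ are $3,\frac92,7,\frac{21}2,15$, and that $\Gamma_{d+1}\leq\frac32\Gamma_d$ for $d\geq4$. It is therefore enough to obtain the constant $2(3/2)^{d-1}$ when $n=1$ and the constant $\Gamma_d$ when $n\geq2$.

\subsection*{The case $n=1$}

Here $k=d-1$, and \eqref{eq:hyp} reads $g(u+v)\geq f(u)+f(v)$. The point $u+v$ has $2^{\dist(u,v)}$ ordered representations as a sum of two vertices, where $\dist$ is the Hamming distance. Hence, as in \cite[Lemma 3.1]{LMPS},
\[ \sum_w g(w)=\sum_{u,v}\frac{g(u+v)}{2^{\dist(u,v)}}\geq\sum_{u,v}\frac{f(u)+f(v)}{2^{\dist(u,v)}}=2(3/2)^k\sum_u f(u). \]

\subsection*{The weights}

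From now on $n\geq2$, so that $R\geq\frac34\cdot2^n\geq3$. Every $w\in\{0,1,2\}^k$ can be written in exactly one way as $u+v$ with $u\preceq v$ in $\{0,1\}^k$. For such a pair, the \emph{surplus}
\[ \sigma(u,v)=g(u+v)-f(u)-Rf(v) \]
is non-negative by \eqref{eq:hyp}. A vertex $u$ is the lower member of $2^{k-|u|}$ pairs and the upper member of $2^{|u|}$ pairs (compare \cite[Lemma 3.2]{LMPS}). Summing over all pairs gives
\begin{equation}\label{eq:identity}
\sum_w g(w)-\Gamma_d\sum_u f(u)=\sum_u E_{|u|}f(u)+\sum_{u\preceq v}\sigma(u,v),
\end{equation}
where
\[ E_s=2^{k-s}+R\,2^s-\Gamma_d\qquad(0\leq s\leq k). \]
We must show that the right-hand side of \eqref{eq:identity} is non-negative. The critical layer is
\[ r=k-m. \]
Substituting $s=r-t$ and using $R\geq\frac34\cdot2^n$, we get
\begin{equation}\label{eq:lower}
E_{r-t}\geq2^{m+t}+\tfrac34\cdot2^{d-m-t}-\Gamma_d.
\end{equation}

\begin{lemma}\label{lem:weights}
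We have $E_s\geq0$ if $s=0$ or $s>r$. If $r\geq0$, then $E_r=1-2^r$ for even $d$ and $E_r=\frac32-2^r$ for odd $d$.
\end{lemma}

\begin{proof}
The number $2^m+2^{d-m}-\Gamma_d$ equals $1$ for even $d$ and $\frac32$ for odd $d$. This gives the value of $E_r=2^m+2^{d-m}-2^r-\Gamma_d$. It also gives $E_0\geq0$, since $2^k+2^n\geq2^m+2^{d-m}$. For $t\leq-1$, the right-hand side of \eqref{eq:lower} is smallest at $t=-1$. There it equals $2^{m+1}-\Gamma_d>0$ for even $d$, and $\frac72\cdot2^m-\Gamma_d>0$ for odd $d$.
\end{proof}

In particular, Theorem~\ref{thm:cube} holds when $r\leq0$. We also record that, by Pascal's rule, the largest binomial coefficient in a row at most doubles from one row to the next. Looking at rows $1$, $4$ and $5$, we find that for all $i$,
\begin{equation}\label{eq:binom}
\binom pi\leq\tfrac12\cdot2^p\quad(p\geq1),\qquad
\binom pi\leq\tfrac38\cdot2^p\quad(p\geq4),\qquad
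\binom pi\leq\tfrac5{16}\cdot2^p\quad(p\geq5).
\end{equation}

\section{Proof of Theorem \ref{thm:cube} when $d$ is even}

By \eqref{eq:identity} and Lemma~\ref{lem:weights}, it suffices to apply the next lemma with $h=f$.

\begin{lemma}\label{lem:even}
Let $d=2m$, $n\geq2$ and $r\geq0$. Then every decreasing $h\colon\{0,1\}^k\to[0,\infty)$ satisfies
\[ \sum_{|u|\leq r}E_{|u|}h(u)\geq0. \]
\end{lemma}

\begin{proof}
We may assume $r\geq1$, so that $m=r+n\geq3$. A vertex $v$ with $|v|=r$ has exactly $2^r-1=-E_r$ vertices strictly below it. Hence
\[ -E_r\,h(v)\leq\sum_{u\preceq v,\ u\neq v}h(u). \]
Sum this over $v$. A vertex $u$ with $|u|=r-t$ has $m+t$ zero coordinates, so it appears $\binom{m+t}t$ times on the right. It is thus enough to show that $E_{r-t}\geq\binom{m+t}t$ for $1\leq t\leq r$. By \eqref{eq:lower} and \eqref{eq:binom},
\[ E_{r-1}\geq3\cdot2^{m-3}+1\geq m+1,\qquad
E_{r-t}\geq2^{m+t}-2^{m+1}\geq2^{m+t-1}\geq\binom{m+t}t\quad(t\geq2). \qedhere \]
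\end{proof}

\section{Proof of Theorem \ref{thm:cube} when $d$ is odd}

Let $d=2m+1$ and $r\geq1$. Since $n=m+1-r\geq2$, we have $m\geq r+1$. Relabel the coordinates so that $f(e_k)\geq f(e_i)$ for all $i$, where the $e_i$ are the unit vectors. As $f$ is decreasing,
\begin{equation}\label{eq:heavy}
f(e_k)\geq f(x)\qquad\text{for every non-zero }x\in\{0,1\}^k.
\end{equation}
In this section $u$ and $v$ range over $\{0,1\}^{k-1}$. Put
\[ h(u)=f(u,0)+f(u,1),\qquad \delta(u)=f(u,0)-f(u,1),\qquad \Delta_s=\sum_{|u|=s}\delta(u). \]
The function $h$ is decreasing, and $\delta\geq0$.

We first apply the even case. Let $E'_s=2^{k-1-s}+R\,2^s-\Gamma_{d-1}$ be the weights for the parameters $(k-1,d-1)$. These parameters have the same $n$, and their critical layer is $r-1$. Because $\Gamma_d=\frac32\Gamma_{d-1}$,
\[ E_s+E_{s+1}=3E'_s,\qquad E_s-E_{s+1}=2b_s,\qquad\text{where}\quad b_s=\tfrac12\bigl(2^{k-1-s}-R\,2^s\bigr). \]
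For $|u|=s$, this gives two expressions for the contribution of $(u,0)$ and $(u,1)$:
\[ E_sf(u,0)+E_{s+1}f(u,1)=\tfrac32E'_s\,h(u)+b_s\,\delta(u)=3E'_s\,f(u,1)+E_s\,\delta(u). \]
Use the first for $s<r$ and the second for $s\geq r$. The terms containing $h$ have a non-negative sum by Lemma~\ref{lem:even}. By Lemma~\ref{lem:weights}, $E'_s\geq0$ for $s\geq r$ and $E_s\geq0$ for $s>r$. Hence
\[ \sum_{x\in\{0,1\}^k}E_{|x|}f(x)\geq\sum_{s=0}^{r-1}b_s\Delta_s-\bigl(2^r-\tfrac32\bigr)\Delta_r. \]
Let $\Sigma_s\geq0$ be the sum of $\sigma\bigl((u,0),(v,1)\bigr)$ over all $u\preceq v$ with $|u|=s$ and $|v|=r$. In view of \eqref{eq:identity}, it remains to prove that
\begin{equation}\label{eq:goal}
\sum_{s=0}^{r-1}\bigl(b_s\Delta_s+\Sigma_s\bigr)\geq\bigl(2^r-\tfrac32\bigr)\Delta_r.
\end{equation}
We bound the surplus by exchanging the last coordinates of the two summands.

\begin{lemma}[Exchange]\label{lem:exchange}
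If $u\preceq v$, then
\[ \sigma\bigl((u,0),(v,1)\bigr)\geq R\,\delta(v)-R\,\delta(u). \]
If $u=0$ and $v\neq0$, the right-hand side can be replaced by $R\,\delta(v)-\delta(0)$.
\end{lemma}

\begin{proof}
Let $\mu=\max\{f(u,1),f(v,0)\}$. Since $(u,0)+(v,1)=(u,1)+(v,0)$, hypothesis \eqref{eq:hyp} gives
\[ g(u+v,1)\geq R\,f(u,1)+R\,f(v,0)-(R-1)\mu. \]
Subtracting $f(u,0)+Rf(v,1)$, we obtain
\[ \sigma\bigl((u,0),(v,1)\bigr)\geq R\,\delta(v)-R\,\delta(u)+(R-1)\bigl(f(u,0)-\mu\bigr). \]
The last term is non-negative because $f$ is decreasing. If $u=0$ and $v\neq0$, then $\mu=f(0,1)$ by \eqref{eq:heavy}, and the last term equals $(R-1)\delta(0)$.
\end{proof}

Summing the lemma over the pairs that define $\Sigma_s$ gives
\begin{align}
\Sigma_0&\geq R\,\Delta_r-\binom{k-1}r\Delta_0,\label{eq:S0}\\
\frac{\Sigma_s}R&\geq\binom rs\Delta_r-\binom{k-1-s}{r-s}\Delta_s\qquad(1\leq s<r).\label{eq:Ss}
\end{align}

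\subsection{Case $r=1$}

Here $k-1=n\leq R$ and $b_0=\frac12$. By \eqref{eq:S0},
\[ \Sigma_0\geq\frac{\Sigma_0}{2R}\geq\tfrac12\Delta_1-\tfrac12\Delta_0, \]
which is \eqref{eq:goal}.

\subsection{Case $r\geq2$}

Write $p=k-1-s=m+r-1-s$. Then $R\,2^s<2^{n+s}=2^{2m-p}$, so $b_s>\frac12(2^p-2^{2m-p})$. For $s=r-1$ we have $p=m$, so $b_{r-1}>0$ and we may discard this term of \eqref{eq:goal}. For $s\leq r-2$ we have $p\geq m+1\geq r+2$, and so
\[ b_s\geq\tfrac38\cdot2^p. \]
If $s=0$, then $p\geq4$, and \eqref{eq:binom} and \eqref{eq:S0} give
\[ b_0\Delta_0+\Sigma_0\geq R\,\Delta_r\geq3\Delta_r. \]
If $1\leq s\leq r-2$, then $p\geq5$, so $b_s\geq\frac65\binom p{r-s}$ by \eqref{eq:binom}. Since $R\geq\frac65$ and $\Sigma_s\geq0$, inequality \eqref{eq:Ss} gives
\[ b_s\Delta_s+\Sigma_s\geq\tfrac65\left(\binom p{r-s}\Delta_s+\frac{\Sigma_s}R\right)\geq\tfrac65\binom rs\Delta_r. \]
Adding these estimates, the left-hand side of \eqref{eq:goal} is at least
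\[ \Bigl(3+\tfrac65(2^r-r-2)\Bigr)\Delta_r=\Bigl(2^r-\tfrac32+\tfrac15\bigl(2^r-6r+\tfrac{21}2\bigr)\Bigr)\Delta_r. \]
Finally, $2^r\geq6r-10$: this holds for $r=2,3$, and from then on the left side grows by at least $8$ at each step. This proves \eqref{eq:goal}, and with it Theorems~\ref{thm:cube} and~\ref{thm:main}. \qed

\section{Concluding remarks}

The surplus plays no role for even $d$, but for odd $d$ it cannot be dropped from \eqref{eq:identity}. For example, if $(k,d)=(5,7)$ and $f$ is the indicator function of $\{u:|u|\leq2\}$, then $\sum_uE_{|u|}f(u)=-15$. Some use of incomparable pairs is therefore unavoidable.

One may also ask for the best constant in Theorem~\ref{thm:cube} for each fixed pair $(k,n)$. Indicator functions of subcubes show that it is at most
\[ \min_{0\leq j\leq k}(3/2)^j\bigl(2^{k-j}+2^n-1\bigr). \]
The argument above determines only the minimum of these best constants over $k+n=d$. We do not know whether subcubes are extremal for every pair.

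\begin{thebibliography}{9}

\bibitem{BL} B. Bollob\'as and I. Leader, \emph{Sums in the grid}, Discrete Math. \textbf{162} (1996), 31--48.

\bibitem{Freiman} G. A. Freiman, \emph{Foundations of a structural theory of set addition}, Transl. Math. Monogr. 37, Amer. Math. Soc., 1973.

\bibitem{Gardner} R. J. Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{GT} B. Green and T. Tao, \emph{Compressions, convex geometry and the Freiman--Bilu theorem}, Q. J. Math. \textbf{57} (2006), 495--504.

\bibitem{LMPS} J. Lim, A. Mudgal, C. Pohoata and X. Shao, \emph{On exponential Freiman dimension}, arXiv:2512.14403 (2025).

\end{thebibliography}

\end{document}
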